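\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.1em,itemsep=2pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\mass}{mass}

\title{The optimal flattening barrier for low-depth formulas}
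\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the best exponent that linear flattenings can give in lower bounds for low-depth formulas of low degree. Every linear flattening of $(\CC^n)^{\otimes d}$ attains a third of its maximum rank on a set-multilinear formula of product-depth $\Delta$ and size $d^{O(d)}n^{O(d^{\mu})}$, where $1/\mu=F_{\Delta+2}-1$ and $F_j$ is the $j$-th Fibonacci number. This matches the lower bound of Bhargav--Dutta--Saxena, which refines that of Limaye--Srinivasan--Tavenas. The optimality of this exponent was open even for the particular flattenings used in those works. For formulas of unrestricted depth, we show that linear flattenings give no superpolynomial lower bound in polylogarithmic degree, and no $n^{\Omega(\log n)}$ lower bound in polynomial degree. The proofs extend the balancing and fourth-moment argument of Lovitz to show that, in low degree, every flattening is simulated by a lopsided partial derivative matrix.
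\end{abstract}

\section{Introduction}\label{sec:intro}

We regard a tensor in $(\CC^n)^{\otimes d}$ as a polynomial in $d$ sets of $n$ variables that is linear in each set. A \emph{formula} is a tree of sum and product gates, with a constant or a scalar multiple of a variable at each leaf. Its \emph{size} is its number of leaves, and its \emph{product-depth} is the largest number of product gates on a path. A formula is \emph{set-multilinear} if its gates can be labelled by subsets of $[d]$ as follows: each leaf holds a variable from some set $i$ and has label $\{i\}$, a sum has the same label as its children, and the label of a product is the disjoint union of the labels of its children. In a \emph{circuit}, gates may be reused, and size counts wires. Throughout, $n,d\ge2$, logarithms are to base two, and implied constants are absolute.

A \emph{linear flattening} of a vector space $U$ is a linear map $L:U\to\Mat_{u,v}(\CC)$, for any $u$ and $v$. For $X\subseteq U$, put
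\[
 r(L)=\max_{f\in U}\rank L(f),\qquad
 \rho(L,X)=\max_{f\in X}\rank L(f),\qquad
 \Pi(X)=\sup_{L\ne0}\frac{r(L)}{\rho(L,X)}.
\]
We call $\Pi(X)$ the \emph{optimal potency} against $X$, as in \cite{GMOW,Lovitz}. To prove a lower bound with $L$, one shows that formulas of size $s$ have rank at most $s\rho$ for some small $\rho$, so that $f$ needs size $\rank L(f)/\rho$. A single formula of size $s_0$ and rank at least $r(L)/3$ caps every such bound at $3s_0$.

Limaye--Srinivasan--Tavenas \cite{LST21} proved the first superpolynomial lower bounds for constant-depth circuits in this way. They applied the partial derivative method of Nisan--Wigderson \cite{NW} to sets of unequal sizes. Let
\[
 \cW_d=\{w\in[-1,1]^d: w_1+\dots+w_d=0\},\qquad w(I)=\sum_{i\in I}w_i .
\]
For $w\in\cW_d$, the \emph{lopsided flattening} $L_w$ keeps $\lceil n^{|w_i|}\rceil$ variables of the $i$-th set. It arranges the surviving coefficients in a matrix, with rows indexed by the sets with $w_i>0$ and columns by the others. Let $F_1=F_2=1,F_3=2,\ldots$ be the Fibonacci numbers, and put
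\[
 \mu(\Delta)=\frac1{F_{\Delta+2}-1},\qquad\text{so that}\qquad
 \mu(1),\mu(2),\mu(3),\mu(4),\ldots=1,\tfrac12,\tfrac14,\tfrac17,\ldots.
\]
With a better choice of $w$, Bhargav--Dutta--Saxena \cite{BDS} showed that for $d=o(\log n/\log\log n)$, iterated matrix multiplication needs size $n^{\Omega(d^{\mu(\Delta)}/\Delta)}$ in set-multilinear circuits of product-depth $\Delta$. For general circuits of product-depth $\Delta$ their bound is $n^{\Omega(d^{\mu(2\Delta)}/\Delta)}$. Amireddy et al.\ \cite{AGKST} reproved bounds of this type with shifted partial derivatives, and the exponent $1/2$ at product-depth two has recently been extended to degree $n$ \cite{OpenAI}. In degree $O(\log n/\log\log n)$, a superpolynomial bound for set-multilinear formulas of unrestricted depth would extend to all formulas, by a theorem of Raz \cite{Raz}.

The exponent $\mu(\Delta)$ decays exponentially in $\Delta$, and it has been open whether another flattening does better. Among lopsided flattenings, $\mu(\Delta)$ is known to be optimal when $w$ takes a bounded number of values \cite{BDS}, and when $\Delta=3$ \cite{LST22}. For general $w$ and $\Delta$, the best upper bound on the exponent was $\Delta^{-\Omega(\log\Delta)}$ \cite{LST22}. Barriers are also known for certain other families of flattenings, in other models \cite{ELSW,Kush}. For arbitrary flattenings, Efremenko et al.\ \cite{EGOW} proved that the potency against rank-one tensors is at most $2^dn^{\lfloor d/2\rfloor}$, which is the case $\Delta=1$, and asked for barriers in other models. Their constants were improved in \cite{GMOW}, and Lovitz \cite{Lovitz} found the sharp constant for $d=3$.

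Our main result answers the question at every depth and for every linear flattening.

\begin{theorem}\label{thm:depth}
Let $\Delta\ge1$. For every linear flattening $L$ of $(\CC^n)^{\otimes d}$ there is a set-multilinear formula of product-depth at most $\Delta$ and size at most
\[
 d^{O(d)}\,n^{131\,d^{\mu(\Delta)}}
\]
whose output $f$ satisfies $\rank L(f)\ge r(L)/3$.
\end{theorem}

\begin{corollary}\label{cor:general}
Every linear flattening of the space of degree-$d$ forms in $n$ variables attains a third of its maximum rank on a homogeneous formula with the depth and size of Theorem~\ref{thm:depth}. It also does so on a circuit of product-depth at most $\Delta$ and size $d^{O(d)}n^{O(d^{\mu(2\Delta)})}$.
\end{corollary}

When $d=O(\log n/\log\log n)$, the factor $d^{O(d)}$ is polynomial in $n$. Both lower bounds of \cite{BDS} are then optimal among all linear flattenings, up to a factor $O(\Delta)$ in the exponent of $n$. Moreover, $d^{\mu(\Delta)}\le2$ once $\Delta\ge\log_\varphi\log d+O(1)$, where $\varphi$ is the golden ratio. From this depth on, flattenings give only polynomial bounds, so they cannot supply the hypothesis of Raz's theorem.

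With no restriction on the depth, we can treat all degrees.

\begin{theorem}\label{thm:all}
Let $N=nd$. Every linear flattening of the space of polynomials of degree at most $d$ in $n$ variables attains a third of its maximum rank on a formula of size
\[
 N^{O(1+\log d/\log\log N)}.
\]
\end{theorem}

This size is polynomial when $d\le(\log n)^{O(1)}$. When $d\le n^{O(1)}$ it is $n^{o(\log n)}$, so flattenings cannot show that Hyafil's $n^{O(\log n)}$ simulation of circuits by formulas \cite{Hyafil} is optimal. We do not reach polynomial size in polynomial degree.

These results rest on the fact that lopsided flattenings are essentially the only ones in low degree. Its simplest form is as follows. Put
\[
 \Gamma=(16\,d\log n)^{4d}.
\]

\begin{theorem}\label{thm:universal}
Let $\cS$ be a nonempty family of partitions of $[d]$. Let $X_\cS$ be the set of tensors $\bigotimes_{I\in\pi}f_I$ with $\pi\in\cS$ and $f_I\in(\CC^n)^{\otimes I}$, and put
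\[
 b(\cS)=\max_{w\in\cW_d}\ \min_{\pi\in\cS}\ \frac12\sum_{I\in\pi}|w(I)|.
\]
Then
\[
 2^{-d}\,n^{b(\cS)}\le\Pi(X_\cS)\le2^d\,\Gamma\,n^{b(\cS)},
\]
and the lower bound is witnessed by a lopsided flattening.
\end{theorem}

\subsection{Proof overviews}

\subsubsection*{Proof overview for Theorem~\ref{thm:universal}}

We start from the argument of Lovitz \cite{Lovitz}. He rescales a flattening so that its row and column marginals are the identity, evaluates it at a random rank-one tensor, and bounds the rank from below by comparing the second and fourth Schatten moments. The fourth moment is a sum of terms, one for each way of cutting the coefficient tensor $V$ into a matrix. Scaling had earlier been combined with moments to bound the ranks of design matrices \cite{DGOS}, and similar sums over cuts occur for random tensor networks \cite{Hayden}.

For us the fourth moment of $V$ can be far too large, because $V$ may be a superposition of flattenings with different weights. We separate them by projecting onto one spectral band of each of $d-1$ nested marginals. The resulting tensor $W$ is correlated with $V$, and across \emph{every} cut it obeys the same norm bound as a lopsided flattening. We then take the fourth moment of $W$ instead of $V$. The norm bound comes from a factorization into row and column operators, as in \cite{HP}. The weights are a one-shot analogue of the conditional entropies in entanglement combing \cite{YE}.

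\subsubsection*{Proof overview for Theorem~\ref{thm:depth}}

Given $w$, we need a tree on $[d]$ in which the children of each vertex have small total absolute weight. Limaye--Srinivasan--Tavenas \cite{LST22} introduced this problem, under the name \emph{tree bias}, and showed that it governs lopsided flattenings. We build the tree from the leaves, keeping different bounds $\alpha\le\beta$ for the weights of the two signs. A pigeonhole argument shows that one level of cost $O(b)$ replaces $(\alpha,\beta)$ by $(8\alpha\beta/b,\alpha)$. This is the source of the Fibonacci numbers. A random formula modelled on the tree then has bounded fourth moment against $W$.

\subsubsection*{Proof overview for Theorem~\ref{thm:all}}

We reduce a flattening of degree $d$ to one of order about $\log N/\log\log N$, whose variables are forms of lower degree. Then we apply Theorem~\ref{thm:depth} and recurse. The reduction slides a cut through the $d$ factors until it meets its own complement. Balancing and strong subadditivity of entropy show that little changes at each step.

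\subsection{Open questions}

\begin{enumerate}
\item Does Theorem~\ref{thm:all} hold with size $N^{O(1)}$? As it stands, it leaves room for a slightly superpolynomial formula lower bound for the permanent by a flattening.
\item How far can the factor $d^{O(d)}$ in Corollary~\ref{cor:general} be reduced? It makes the corollary trivial when $d$ is comparable to $n$.
\item Do these results hold in positive characteristic? Our balancing and moment arguments are specific to $\CC$.
\end{enumerate}

\subsection{Organization}

Section~\ref{sec:background} contains background. Theorem~\ref{thm:universal} is proven in Section~\ref{sec:weights}, Theorem~\ref{thm:depth} and Corollary~\ref{cor:general} in Section~\ref{sec:depth}, and Theorem~\ref{thm:all} in Section~\ref{sec:all}.

\section{Background}\label{sec:background}

We write $\|\cdot\|_p$ for the Schatten $p$-norm, so that $\|\cdot\|_\infty$ is the operator norm. Coordinate spaces carry their standard inner products and are identified with their duals.

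Let $L$ be a flattening of $A_1\otimes\dots\otimes A_d$, and let $M_a=L(e_{a_1}\otimes\dots\otimes e_{a_d})$. We identify $L$ with the tensor
\[
 V=(M_a)_a\in P\otimes A_1\otimes\dots\otimes A_d\otimes Q,
\]
where $P$ and $Q$ carry the row and column indices, and we write $V(f)=\sum_af_aM_a$. For $S\subseteq[d]$, let $V_S$ be the same tensor arranged as a matrix, with rows indexed by $P$ and the factors in $S$. We call $V$ \emph{balanced of size $r$} if $P=Q=\CC^r$ and
\[
 \sum_aM_aM_a^\dagger=\sum_aM_a^\dagger M_a=I_r .
\]
Equivalently, $V_\varnothing V_\varnothing^\dagger=V_{[d]}^\dagger V_{[d]}=I_r$. In this case $\|V\|_2^2=r$.

The next lemma is a form of operator scaling \cite{Gurvits}. We recall the proof given in \cite{Lovitz}.

\begin{lemma}[Lemma~4.1 in \cite{Lovitz}]\label{lem:balance}
Let $L\ne0$ and $r=r(L)$. There is a balanced $V$ of size $r$ such that $\rank V(f)\le\rank L(f)$ for all $f$, and $\rank V_S\le\rank L_S$ for all $S$.
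\end{lemma}

\begin{proof}
Consider the limits of maps $f\mapsto gL(f)h\in\Mat_r(\CC)$, where $g,h$ are constant matrices. All of them satisfy the rank inequalities, and those with $\|V\|_2^2\le r$ form a compact set. Fix $f_*$ with $\rank L(f_*)=r$, and choose $V$ in this set maximizing $|\det V(f_*)|$. The maximum is positive, so $H=\sum_aM_aM_a^\dagger$ is positive definite. The map $H^{-1/2}V$ lies in the same set, and therefore $\det H\ge1$. Since $\tr H\le r$, the arithmetic--geometric mean inequality forces $H=I_r$. The other side is symmetric.
\end{proof}

Two properties of the potency are immediate. First, if $\psi$ is a linear surjection, then $\Pi(\psi(X))\le\Pi(X)$, because we can pull $L$ back along $\psi$. Second, if $\Phi$ is a multilinear map on $U_1\times\dots\times U_h$ and $X_i\subseteq U_i$, then replacing one argument at a time gives
\begin{equation}\label{eq:multilinear}
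 \rho\bigl(L,\Phi(U_1,\dots,U_h)\bigr)\le\rho\bigl(L,\Phi(X_1,\dots,X_h)\bigr)\prod_{i=1}^h\Pi(X_i).
\end{equation}
We also need a greedy argument, similar to the one for maximal matchings.

\begin{lemma}\label{lem:greedy}
Let $X\subseteq U$ and $X_i\subseteq U_i$ be closed under scalar multiplication.
\begin{enumerate}
\item The set of sums of $m$ elements of $X$ has optimal potency at most $2+\Pi(X)/m$.
\item The set $X_1\times\dots\times X_m\subseteq U_1\oplus\dots\oplus U_m$ has optimal potency at most $2+\max_i\Pi(X_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\kappa=\max_i\Pi(X_i)$, and let $L_i$ be flattenings of $U_i$ whose values are maps $Q\to P$. Put $Q_0=Q$ and $P_0=0$. For $i=1,\dots,m$, let $L_i'$ be the flattening induced by $L_i$ on $Q_{i-1}\to P/P_{i-1}$. Choose $f_i\in X_i$ with $\rho_i:=\rank L_i'(f_i)\ge r(L_i')/\kappa$. Let $Q_i$ be the kernel of $L_i'(f_i)$, and let $P_i/P_{i-1}$ be its image. Put $s=\sum_i\rho_i$.

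Choose bases adapted to these two flags, so that the $j$-th blocks of rows and of columns have size $\rho_j$. For $j,k\ge i$, the $(j,k)$ block of $L_i(f_i)$ is zero unless $j=k=i$, in which case it is invertible. Let $t_i=\tau^{1-3^{-i}}$, and divide the $(j,k)$ block of $\sum_it_iL_i(f_i)$ by $\sqrt{t_jt_k}$, for $j,k\le m$. If $i>\min(j,k)$, then $t_i/\sqrt{t_jt_k}\to0$ as $\tau\to0^+$. So this $s\times s$ submatrix tends to an invertible block diagonal matrix, and $\sum_iL_i(t_if_i)$ has rank at least $s$ for small $\tau$.

Passing to $Q_m\to P/P_m$ lowers ranks by at most $2s$, and on these spaces $L_i$ has maximum rank at most $\kappa\rho_i$. For (ii), a flattening $L$ of the direct sum is a sum of such $L_i$, so $r(L)\le2s+\kappa s$. For (i), take $X_i=X$ and $L_i=L$ for all $i$. Then $r(L)\le2s+\kappa\min_i\rho_i\le2s+\kappa s/m$.
\end{proof}

\section{Weights for an arbitrary flattening}\label{sec:weights}

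In this section $A_i=\CC^n$ for all $i$. We prove Theorem~\ref{thm:universal} using two lemmas. The first extracts a weight vector from a balanced flattening.

\begin{lemma}\label{lem:weights}
Let $V$ be balanced of size $r$, and put $q=8d\log n$. There are $w\in\cW_d$ and a tensor $W$ of the same format as $V$ such that
\[
 |\langle V,W\rangle|\ge\frac r{2q^d},\qquad\text{and}\qquad
 \|W_S\|_4^4\le2^d\,r\,n^{w(S)}\quad\text{for all }S\subseteq[d].
\]
\end{lemma}

\begin{proof}
For $0\le j\le d$, let $H_j=P\otimes A_1\otimes\dots\otimes A_j$, and let $R_j=V_{[j]}V_{[j]}^\dagger$, an operator on $H_j$. Operators on $H_j$ act on $V$ as the identity on the remaining factors. We have $R_0=I_r$ and $\tr_{A_j}R_j=R_{j-1}$. Also $R_d$ is an orthogonal projection with $R_dV=V$. Since $V_{[j]}$ is a stack of $n^j$ submatrices of $V_\varnothing$, we have $\|R_j\|_\infty\le n^j$.

\emph{Choice of $W$.}
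Let $E_{j,k}$ be the spectral projection of $R_j$ for the interval $(2^{k-1},2^k]$. Put $\ell=\lceil3d\log n\rceil$ and $G_j=\sum_{-\ell<k\le\ell}E_{j,k}$. Then
\[
 \|(I-G_j)V\|_2^2=\tr\bigl((I-G_j)R_j\bigr)\le2^{-\ell}\dim H_j\le rn^{-2d}\le\frac r{4d^2}.
\]
The telescoping identity
\[
 V-G_1\cdots G_{d-1}V=\sum_{j=1}^{d-1}G_1\cdots G_{j-1}(I-G_j)V
\]
shows that its left side has norm at most $\sqrt r/2$. Hence $|\langle V,G_1\cdots G_{d-1}V\rangle|\ge r/2$. Expanding the product gives $(2\ell)^{d-1}\le q^d$ terms. So there are integers $k_1,\dots,k_{d-1}\in(-\ell,\ell]$ for which
\[
 W=E_0E_1\cdots E_dV,\qquad E_j=E_{j,k_j},\qquad k_0=k_d=0,
\]
satisfies the first inequality. Here $E_0=I_r$ and $E_d=R_d$. Since the $E_j$ are orthogonal projections, $\|W\|_2^2\le r$.

\emph{A factorization of $W$.}
For $i\in[n]$, let $\iota_i:H_{j-1}\to H_j$ be the map $h\mapsto h\otimes e_i$, and put $B_{j,i}=E_{j-1}\iota_i^\dagger E_j$. Since $\iota_i^\dagger(E\otimes I)=E\iota_i^\dagger$ for every operator $E$ on $H_{j-1}$, the coefficient matrices of $W$ are
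\begin{equation}\label{eq:chain}
 W_a=B_{1,a_1}B_{2,a_2}\cdots B_{d,a_d}V_{[d]}.
\end{equation}
Let
\[
 x_j=\Bigl\|\sum_iB_{j,i}^\dagger B_{j,i}\Bigr\|_\infty,\qquad
 y_j=\Bigl\|\sum_iB_{j,i}B_{j,i}^\dagger\Bigr\|_\infty .
\]
These are the squared norms of the column operator $\sum_ie_i\otimes B_{j,i}$ and the row operator $\sum_ie_i^\dagger\otimes B_{j,i}$. By \eqref{eq:chain}, the matrix $W_S$ is a product of the column operators for $j\in S$, the row operators for $j\notin S$, and the isometry $V_{[d]}$, each tensored with an identity. Therefore
\begin{equation}\label{eq:rowcol}
 \|W_S\|_\infty^2\le\prod_{j\in S}x_j\prod_{j\notin S}y_j .
\end{equation}

Define $\eta_j$ by $n^{\eta_j}=2^{k_{j-1}-k_j}$, so that $\sum_j\eta_j=0$. Using $E_j\preceq2^{1-k_j}R_j$, we obtain
\begin{align*}
 \sum_iB_{j,i}^\dagger B_{j,i}&=E_j(E_{j-1}\otimes I)E_j\preceq I,\\
 \sum_iB_{j,i}B_{j,i}^\dagger&=E_{j-1}(\tr_{A_j}E_j)E_{j-1}
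 \preceq2^{1-k_j}E_{j-1}R_{j-1}E_{j-1}\preceq2n^{\eta_j}I.
\end{align*}
Each $\|B_{j,i}\|_\infty^2$ is at most $\min(x_j,y_j)$, so $x_j\le ny_j$ and $y_j\le nx_j$. Thus
\begin{equation}\label{eq:xy}
 x_j\le\min(1,2n^{1+\eta_j}),\qquad y_j\le\min(n,2n^{\eta_j}).
\end{equation}

\emph{Choice of $w$.}
Let $\zeta_j$ be the point of $[-1,1]$ nearest to $\eta_j$. Put $\gamma_j=\max(0,-1-\eta_j)$ and $\gamma=\sum_j\gamma_j$. By \eqref{eq:xy}, $x_j\le2n^{-\gamma_j}$ and $y_j\le2n^{\zeta_j-\gamma_j}$. Hence \eqref{eq:rowcol} gives
\[
 \|W_S\|_\infty^2\le2^dn^{\zeta(S^c)-\gamma}.
\]
Since $\zeta_j\le\eta_j+\gamma_j$, we have $\zeta([d])\le\gamma$. If $\zeta([d])\le0$, increase entries of $\zeta$ to reach a point $w'\in\cW_d$. Otherwise decrease entries, by a total of $\zeta([d])\le\gamma$, to reach such a point. In both cases $\zeta(I)-\gamma\le w'(I)$ for all $I$. Put $w=-w'$, so that $w'(S^c)=w(S)$. Then
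\[
 \|W_S\|_4^4\le\|W_S\|_\infty^2\|W\|_2^2\le2^d\,r\,n^{w(S)}. \qedhere
\]
\end{proof}

We next describe the random tensors on which we evaluate $W$.

\begin{definition}\label{def:admissible}
Let $\varnothing\ne I\subseteq[d]$. A random tensor $f\in(\CC^n)^{\otimes I}$ is \emph{admissible} if its law is invariant under multiplication by unit scalars, $\EE[f_a\overline{f_b}]=\delta_{ab}$, and there are numbers $c_S\ge0$ such that
\begin{equation}\label{eq:fourth}
 \EE\bigl[f_a\overline{f_b}f_{a'}\overline{f_{b'}}\bigr]
 =\sum_{S\subseteq I}c_S\prod_{i\in S}\delta_{a_ib'_i}\delta_{a'_ib_i}
 \prod_{i\in I\setminus S}\delta_{a_ib_i}\delta_{a'_ib'_i}.
\end{equation}
For $w\in\cW_d$, we then put $Z_w(f)=\sum_Sc_Sn^{w(S)}$.
\end{definition}

\begin{lemma}\label{lem:admissible}
The following random tensors are admissible.
\begin{enumerate}
\item A standard complex Gaussian tensor $f$ on $I$. Here $Z_w(f)=1+n^{w(I)}$.
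\item A tensor product $f\otimes g$ of independent admissible tensors on disjoint sets. Here $Z_w(f\otimes g)=Z_w(f)Z_w(g)$.
\item A sum $g=K^{-1/2}(f^{(1)}+\dots+f^{(K)})$ of independent copies of an admissible tensor $f$ on $I$. Here $Z_w(g)\le1+n^{w(I)}+Z_w(f)/K$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), the fourth moment is $\delta_{ab}\delta_{a'b'}+\delta_{ab'}\delta_{a'b}$, so $c_\varnothing=c_I=1$ and all other $c_S$ vanish. For (ii), moments of independent tensors multiply. For (iii), invariance under unit scalars gives $\EE f_a=\EE f_af_{a'}=0$. So the fourth moment of $g$ is $1/K$ times that of $f$, plus $1-1/K$ times that of a Gaussian tensor.
\end{proof}

\begin{proposition}\label{prop:rank}
For every nonzero flattening $L$ of $(\CC^n)^{\otimes d}$ there is $w\in\cW_d$ with the following property. If $f$ is an admissible random tensor on $[d]$ with values in a set $X$, then
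\[
 r(L)\le\Gamma\,Z_w(f)\,\rho(L,X).
\]
\end{proposition}

\begin{proof}
Put $r=r(L)$ and $\rho=\rho(L,X)$. Take $V$ from Lemma~\ref{lem:balance}, and $W$ and $w$ from Lemma~\ref{lem:weights}. The second moments of $f$ give
\[
 \EE\|V(f)\|_2^2=r,\qquad\EE\langle V(f),W(f)\rangle=\langle V,W\rangle .
\]
Contracting $\tr(W_aW_b^\dagger W_{a'}W_{b'}^\dagger)$ with the Kronecker symbols in the $S$-term of \eqref{eq:fourth} gives $\tr\bigl((W_SW_S^\dagger)^2\bigr)$. Hence
\[
 \EE\|W(f)\|_4^4=\sum_Sc_S\|W_S\|_4^4\le2^d\,r\,Z_w(f).
\]
Since $\rank V(f)\le\rho$, H\"older's inequality gives
\[
 |\langle V(f),W(f)\rangle|\le\|V(f)\|_{4/3}\|W(f)\|_4\le\rho^{1/4}\|V(f)\|_2\|W(f)\|_4 .
\]
Taking expectations and applying Cauchy--Schwarz twice, we find
\[
 \Bigl(\frac r{2q^d}\Bigr)^4\le\rho\cdot r^2\cdot2^d\,r\,Z_w(f).
\]
The claim follows because $16\cdot2^dq^{4d}\le(2q)^{4d}=\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
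Given $L$, take $w$ from Proposition~\ref{prop:rank}, and choose $\pi\in\cS$ with $\frac12\sum_{I\in\pi}|w(I)|\le b(\cS)$. Let $f$ be a product of independent Gaussian tensors on the parts of $\pi$. The positive numbers among the $w(I)$ add up to $\frac12\sum_I|w(I)|$, so
\[
 Z_w(f)=\prod_{I\in\pi}\bigl(1+n^{w(I)}\bigr)\le2^dn^{b(\cS)}.
\]
This proves the upper bound.

For the lower bound, let $w$ attain the maximum defining $b(\cS)$. The map $L_w$ is onto a space of matrices with at least $n^{\|w\|_1/2}$ rows and columns, so $r(L_w)\ge n^{\|w\|_1/2}$. It sends $\bigotimes_{I\in\pi}f_I$ to a Kronecker product. The shorter side of the factor indexed by $I$ has length at most
\[
 2^{|I|}\,n^{\frac12\left(\sum_{i\in I}|w_i|-|w(I)|\right)}.
\]
Multiplying over $I$ gives $\rho(L_w,X_\cS)\le2^dn^{\|w\|_1/2-b(\cS)}$.
\end{proof}

\section{Proof of the low-depth barrier}\label{sec:depth}

Fix $w\in\cW_d$, and call $w(I)$ the \emph{weight} of a set $I$. For a partition $\cP$ of $[d]$, put $\mass(\cP)=\sum_{I\in\cP}|w(I)|$. If $J$ is a union of parts of $\cP$, its \emph{cost} is the sum of $|w(I)|$ over those parts. For $0<\alpha\le\beta$, we say that $\cP$ is \emph{$(\alpha,\beta)$-bounded} if the weights of its parts all lie in $[-\alpha,\beta]$, or all lie in $[-\beta,\alpha]$. The following lemma constructs one level of our tree.

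\begin{lemma}\label{lem:level}
Let $\cP$ be $(\alpha,\beta)$-bounded, and let $b>8\beta$. Then $\cP$ has an $(8\alpha\beta/b,\alpha)$-bounded coarsening $\cP'$ such that every part of $\cP'$ has cost at most $2b$, and
\[
 \mass(\cP')\le\frac{8\alpha}b\mass(\cP).
\]
\end{lemma}

\begin{proof}
Replacing $w$ by $-w$ if necessary, assume that the weights lie in $[-\alpha,\beta]$.

\emph{Bundles.}
Take the parts of weight greater than $\alpha$ one at a time. To each, adjoin unused parts of negative weight until the total lies in $(0,\alpha]$. The negative parts do not run out, because $w([d])=0$ and every set formed so far has positive weight. Call the resulting sets, and also the parts left untouched, \emph{bundles}. Every bundle has weight in $[-\alpha,\alpha]$ and cost at most $2\beta$.

\emph{Groups.}
Put $\varepsilon=4\alpha/b$. We form a sequence $J_1,J_2,\ldots$ of distinct bundles, writing $p_i=w(J_1)+\dots+w(J_{i-1})$. If $p_i\le0$, let $J_i$ be a costliest available bundle of nonnegative weight. If $p_i>0$, let $J_i$ be a costliest available bundle of negative weight. All the $p_i$ lie in $[-\alpha,\alpha]$. We stop when the total cost reaches $b$, or when no bundle of the required sign is available.

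Suppose that the total cost reaches $b$. It is then at most $b+2\beta\le2b$. Let $s_i$ be the cost of $J_i$. The steps of one of the two signs have total cost at least $b/2$. Along these steps the $s_i$ are nonincreasing, and the $p_i$ lie in an interval of length $\alpha$. The corresponding intervals $[p_i,p_i+\varepsilon s_i]$ lie in an interval of length $\alpha+2\varepsilon\beta<2\alpha$, while their total length is at least $\varepsilon b/2=2\alpha$. So two of them meet, and there are $i<j$ with $|p_j-p_i|\le\varepsilon s_i$. The \emph{group} $G=J_i\cup\dots\cup J_{j-1}$ satisfies
\begin{equation}\label{eq:group}
 |w(G)|\le\varepsilon s_i\le\min\bigl(8\alpha\beta/b,\ \varepsilon\operatorname{cost}(G)\bigr).
\end{equation}
Make $G$ a part of $\cP'$, release the other bundles of the sequence, and start again.

Each round removes a bundle, so eventually a sequence stops with total cost less than $b$, for lack of a bundle of the required sign. Make the union of this last sequence, if nonempty, a part of $\cP'$. Make each remaining bundle a part of $\cP'$ as well. Call these the \emph{final parts}. By the stopping rule, their weights all lie in $[-\alpha,0]$ or all lie in $[0,\alpha]$. Together with \eqref{eq:group}, this shows that $\cP'$ is $(8\alpha\beta/b,\alpha)$-bounded.

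By \eqref{eq:group}, the groups have total absolute weight at most $\varepsilon\mass(\cP)$. The final parts have a common sign and $w([d])=0$, so their total absolute weight is no larger. Thus $\mass(\cP')\le2\varepsilon\mass(\cP)$.
\end{proof}

Consider a rooted tree with leaf set $[d]$, and identify each vertex with the set of leaves below it. For an internal vertex $v$, let $c(v)$ be the sum of $|w(u)|$ over the children $u$ of $v$. The \emph{bias} of the tree is the largest sum of $c(v)$ along a path from the root to a leaf. The version in \cite{LST22} omits the children that lie on the path, so the next bound applies to it too.

\begin{proposition}\label{prop:tree}
For every $w\in\cW_d$ and $\Delta\ge1$ there is a tree of depth at most $\Delta$ and bias at most $129\,d^{\mu(\Delta)}$, in which every internal vertex has at least two children.
\end{proposition}

\begin{proof}
Put $t=d^{\mu(\Delta)}\ge1$ and
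\[
 \alpha_j=2^{-j}t^{1-F_{j+2}}\quad(j\ge-1),\qquad b_j=2^{6-j}t\quad(j\ge1).
\]
The $\alpha_j$ are decreasing, with $\alpha_{-1}=2$ and $\alpha_0=1$. For $j\ge1$,
\[
 b_j>8\alpha_{j-2},\qquad
 \frac{8\alpha_{j-1}\alpha_{j-2}}{b_j}=\alpha_j,\qquad
 \frac{8\alpha_{j-1}}{b_j}\le t^{-F_{j+1}}.
\]
The partition $\cP_0$ into singletons is $(\alpha_0,\alpha_{-1})$-bounded and has mass at most $d$. Applying Lemma~\ref{lem:level} with $b=b_1,\dots,b_{\Delta-1}$ gives successive coarsenings $\cP_1,\dots,\cP_{\Delta-1}$, where $\cP_j$ is $(\alpha_j,\alpha_{j-1})$-bounded. Since $F_2+\dots+F_\Delta=F_{\Delta+2}-2$,
\[
 \mass(\cP_{\Delta-1})\le d\,t^{2-F_{\Delta+2}}=t .
\]
Use these partitions as the levels of a tree, with the root $[d]$ above them. Its bias is at most $t+\sum_j2b_j\le129t$. Suppressing the vertices with one child increases neither the depth nor the bias.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
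Put $t=d^{\mu(\Delta)}$. Let $X$ be the set of tensors computed by set-multilinear formulas of product-depth at most $\Delta$ and size at most
\[
 s_0=16^d\,d\,n^{1+129t}.
\]
We first show that $\Pi(X)\le3\Gamma$. Given a nonzero flattening $L$, take $w$ from Proposition~\ref{prop:rank} and a tree from Proposition~\ref{prop:tree}.

We attach a random tensor $f_v$ to each vertex $v$. At a leaf, $f_v$ is a Gaussian vector. At a vertex with $k_v$ children, $f_v$ is the normalized sum of
\[
 K_v=\bigl\lceil3^{k_v}n^{c(v)}\bigr\rceil\le4^{k_v}n^{c(v)}
\]
independent copies of $\bigotimes_uf_u$, where $u$ runs over the children. By Lemma~\ref{lem:admissible}, each $f_v$ is admissible. We claim that
\[
 Z_w(f_v)\le3\max\bigl(1,n^{w(v)}\bigr).
\]
This is clear at the leaves. At an internal vertex, induction gives
\[
 Z_w(f_v)\le1+n^{w(v)}+\frac{3^{k_v}n^{c(v)}}{K_v}\le2+n^{w(v)},
\]
which proves the claim. In particular, $Z_w\le3$ at the root.

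The construction is a set-multilinear formula of product-depth at most $\Delta$. Each leaf of the tree is copied $\prod_vK_v$ times, where $v$ runs over its ancestors, and each copy is a linear form of size $n$. Since $\sum_vk_v\le2d$, the formula has size at most $s_0$. Proposition~\ref{prop:rank} now gives $r(L)\le3\Gamma\rho(L,X)$.

By Lemma~\ref{lem:greedy}(i), sums of $\lceil3\Gamma\rceil$ elements of $X$ have optimal potency at most $3$. Such a sum has the same product-depth. Finally, $(\ln n)^{4d}\le(4d)!\,n$ gives $\Gamma\le d^{O(d)}n$, so its size is at most $d^{O(d)}n^{2+129t}$.
\end{proof}

The vector $w$ can be taken to depend only on the integers $k_j$ of Lemma~\ref{lem:weights}, so it has at most $q^d$ possible values. Adding the formulas for all these values gives a single formula, with the same size bound, in which only the coefficients depend on $L$. Generic coefficients then serve any finite family of flattenings at once. So it does not help to choose $L$ at random from such a family, or to choose it after seeing the formula.

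\begin{proof}[Proof of Corollary~\ref{cor:general}]
Pull the flattening back along the multiplication map from $(\CC^n)^{\otimes d}$ onto the forms of degree $d$. Theorem~\ref{thm:depth} gives the first statement.

For the second, start with product-depth $2\Delta$. We merge each pair of consecutive product layers by the method of Gupta et al.\ \cite{GKKS}. All products have at most $d$ factors. By polarization, a product of $a$ factors is a linear combination of $2^a$ powers of sums of these factors. Applied to both layers, this gives a linear combination of expressions $(z_1+\dots+z_s)^a$, where each $z_k$ is a multiple of a power of a linear form $\ell_k$ in the inputs of the lower layer. As observed by Saxena \cite{Saxena}, $(z_1+\dots+z_s)^a/a!$ is the coefficient of $\tau^a$ in
\[
 \prod_{k=1}^s\sum_{e=0}^a\frac{(\tau z_k)^e}{e!}.
\]
By interpolation, it is a linear combination of $sa+1$ products of univariate polynomials in the $\ell_k$, each of degree at most $d^2$. These polynomials split into affine factors over $\CC$, so one product layer suffices. The inputs of each pair of layers are reused rather than copied. Hence a formula of size $s'$ becomes a circuit of size $(2^ds')^{O(1)}$.
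\end{proof}

\section{The barrier in all degrees}\label{sec:all}

In this section we prove Theorem~\ref{thm:all}. We write $\Sym^e$ for the forms of degree $e$ in $n$ variables. We begin with two lemmas on flattenings of a tensor product whose factors have arbitrary dimensions.

\begin{lemma}\label{lem:crossing}
For every flattening $Y$ and every set $S$ of factors,
\[
 r(Y)^2\le\rank Y_S\cdot\rank Y_{S^c}.
\]
\end{lemma}

\begin{proof}
We may assume that $r=r(Y)\ge1$. Take $V$ from Lemma~\ref{lem:balance}, and regard $V/\sqrt r$ as a pure state. Let $\mathsf H$ denote the von Neumann entropy of a marginal. Strong subadditivity \cite{LR} states that
\[
 \mathsf H(P,S)+\mathsf H(P,S^c)\ge\mathsf H(P)+\mathsf H(P,S,S^c).
\]
The state is pure, so the last term equals $\mathsf H(Q)$. Since $V$ is balanced, the right side is $2\log r$. The terms on the left are at most $\log\rank V_S$ and $\log\rank V_{S^c}$.
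\end{proof}

A \emph{compression of cost $c$} replaces $P$ and $Q$ by quotients, with kernels of total dimension at most $c$. It lowers $r(Y)$ by at most $c$, and it increases no $\rank Y_S$. Several compressions can be performed together by adding their kernels. Part (i) of the next lemma is due to Flanders \cite{Flanders}. Part (ii) is a bilinear case of the decompositions in \cite{EGOW,GMOW}.

\begin{lemma}\label{lem:compress}
Let $V$ be a flattening.
\begin{enumerate}
\item If $r(V)\le\rho$, then $V$ vanishes after a compression of cost $2\rho$.
\item Suppose that $\rank V(g\otimes h)\le\rho$ for all tensors $g$ on $S$ and $h$ on $S^c$. Then, after a compression of cost $2\rho$, we have $V=Y+Y'$ with $\rank Y_S\le\rho$ and $\rank Y'_{S^c}\le\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (ii), write $M(g,h)=V(g\otimes h)$. Let $M(g_0,h_0)$ have the largest rank $s\le\rho$, and choose bases in which it is $I_s\oplus0$. For small $\sigma$ and $\tau$, the matrix $M(g_0+\sigma g,h_0+\tau h)$ has rank $s$, so its blocks satisfy $M_{22}=M_{21}M_{11}^{-1}M_{12}$. Comparing coefficients of $\sigma\tau$ gives
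\[
 M_{22}(g,h)=M_{21}(g,h_0)M_{12}(g_0,h)+M_{21}(g_0,h)M_{12}(g,h_0).
\]
Compress to the block $M_{22}$, and let $Y$ and $Y'$ be the two terms on the right. Each is a product with inner dimension $s$, which gives the rank bounds. For (i), the same expansion in one variable gives $M_{22}=0$.
\end{proof}

\begin{proposition}\label{prop:split}
Let $d=2k$ and $D\ge4nd$. In $\Mat_D(\Sym^d)$, the set of products $GH$ with $G,H\in\Mat_D(\Sym^k)$ has optimal potency at most $5$.
\end{proposition}

\begin{proof}
Let $X$ be the set of matrices $gh^{\mathsf T}$ with $g,h\in(\Sym^k)^D$. A sum of $D$ elements of $X$ is a product $GH$. By Lemma~\ref{lem:greedy}(i), it suffices to show that $\Pi(X)\le3D$.

Fix $L$ and put $\rho=\rho(L,X)$. Let $C=C'=\CC^D$ and $A_i=\Sym^1$. Let $V$ be the pullback of $L$ along the surjection
\[
 C\otimes A_1\otimes\dots\otimes A_d\otimes C'\to\Mat_D(\Sym^d),\qquad
 c\otimes\ell_1\otimes\dots\otimes\ell_d\otimes c'\mapsto\ell_1\cdots\ell_d\;c\,c'^{\mathsf T}.
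\]
For $0\le j\le k$, put $S_j=\{C,A_{j+1},\dots,A_{j+k}\}$. Multiplication of forms is commutative, so a tensor that factors across $S_j$ and $S_j^c$ maps into $X$. By Lemma~\ref{lem:compress}(ii), after a compression of cost $2\rho(k+1)$ we have, for every $j$,
\[
 V=Y^j+Y'^j,\qquad\rank Y^j_{S_j}\le\rho,\qquad\rank Y'^j_{S_j^c}\le\rho .
\]

Moving one factor across a cut multiplies the rank by at most the dimension of that factor. For $1\le j\le k$, put $S=S_{j-1}\cap S_j$ and
\[
 T=Y^j-Y^{j-1}=Y'^{j-1}-Y'^j .
\]
The first expression gives $\rank T_S\le2n\rho$, and the second gives $\rank T_{S^c}\le2n\rho$. Hence $r(T)\le2n\rho$ by Lemma~\ref{lem:crossing}. By Lemma~\ref{lem:compress}(i), after a further compression of cost $4n\rho k$ we have $Y^0=Y^k$ and $Y'^0=Y'^k$.

The set $S_0^c$ is obtained from $S_k$ by exchanging $C$ for $C'$. Therefore $\rank Y^0_{S_0^c}\le D^2\rho$, and Lemma~\ref{lem:crossing} gives $r(Y^0)\le D\rho$. In the same way, $r(Y'^0)\le D\rho$. Altogether,
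\[
 r(L)\le2D\rho+2\rho(k+1)+4n\rho k\le(2D+4nd)\rho\le3D\rho. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
We first treat forms whose degree $d$ is a power of two. Put $D=4nd$. Let $h_0$ be the largest power of two that is at most $\max(2,\log N/\log\log N)$, so that $h_0^{h_0}\le N^{O(1)}$. For $e$ dividing $d$, let $\sigma(e)$ be the least $s$ for which the forms of formula size at most $s$ have optimal potency at most $3$ in $\Sym^e$. Clearly $\sigma(1)\le n$. For $e\ge2$ and $h=\min(e,h_0)$, we claim that
\begin{equation}\label{eq:recursion}
 \sigma(e)\le N^{O(1)}\sigma(e/h).
\end{equation}

Let $L$ be a flattening of $\Sym^e$, and put $r=r(L)$. By Proposition~\ref{prop:split}, \eqref{eq:multilinear} and induction on $\log h$, the products of $h$ matrices in $\Mat_D(\Sym^{e/h})$ have optimal potency at most $5^{h-1}$. Taking one entry is a linear surjection onto $\Sym^e$. So there are such matrices $G_1,\dots,G_h$ with
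\[
 \rank L\bigl((G_1\cdots G_h)_{11}\bigr)\ge r/5^h .
\]
Let $\psi:(\CC^{D^2})^{\otimes h}\to\Sym^e$ substitute the entries of $G_i$ for the variables of the $i$-th set. Then $r(L\circ\psi)\ge r/5^h$. Apply Theorem~\ref{thm:depth} to $L\circ\psi$, with $\Delta$ so large that $h^{\mu(\Delta)}\le2$. We obtain a set-multilinear formula of size $s=h^{O(h)}D^{O(1)}=N^{O(1)}$ on which $L\circ\psi$ has rank at least $r/(3\cdot5^h)$.

Now allow an arbitrary element of $\Sym^{e/h}$ at each leaf of this formula. The output is linear in the tuple of forms at the leaves with label $\{i\}$, for each $i\in[h]$. By Lemma~\ref{lem:greedy}(ii), the tuples of forms of formula size at most $\sigma(e/h)$ have optimal potency at most $5$. So \eqref{eq:multilinear} gives a formula of size at most $s\,\sigma(e/h)$ on which $L$ has rank at least $r/(3\cdot25^h)$. This holds for every $L$. By Lemma~\ref{lem:greedy}(i), we conclude that $\sigma(e)\le3\cdot25^h\,s\,\sigma(e/h)$, which proves \eqref{eq:recursion}.

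The recursion has $\lceil\log d/\log h_0\rceil=O(1+\log d/\log\log N)$ steps. This proves the theorem for forms whose degree is a power of two.

In general, let $d'$ be the power of two with $d\le d'<2d$. Consider the linear surjection that sends a form $g(x_0,x)$ of degree $d'$ in $n+1$ variables to the part of $g(1,x)$ of degree at most $d$. Pull the flattening back along this map, and apply the case just proven. By interpolation, the image of $g$ is a linear combination of $d'+1$ polynomials $g(1,\tau x)$ with $\tau\in\CC$. So the formula size grows by a factor of at most $2d$.
\end{proof}

\end{document}
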